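# Kelvin-wave turbulence at arbitrary amplitude: an exact flux law, its locality, and a bound below critical balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of the Kelvin-wave cascade rests on an expansion in the slope of the vortex line, which fails in strong turbulence. We dispense with this expansion. Taking the length of a tractrix as the coarse-grained length of the vortex, we derive from the Biot–Savart law an exact expression for the flux of line length through a scale $\lambda$. We prove that this flux is local in scale and independent of the core, even on a self-avoiding fractal line of any dimension below two. Long waves of arbitrary tilt affect it only through their curvature. Unless the line approaches itself or folds into hairpins, the transfer rate is at most of order $\kappa/\lambda^2$. This is smaller than the critical-balance rate by the factor $\ln(\lambda/a_0)$.

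## Introduction

Near zero temperature, Kelvin waves carry the energy of superfluid turbulence from the intervortex distance $\ell$ to the scales where it is radiated as sound. Three energy spectra have been proposed for this range:

$$E_{\rm V}\propto k^{-1},\qquad \text{Vinen [1]},\tag{1a}$$

$$E_{\rm KS}\propto\epsilon^{1/5}k^{-7/5},\qquad \text{Kozik–Svistunov (KS) [2]},\tag{1b}$$

$$E_{\rm LN}\propto\epsilon^{1/3}k^{-5/3},\qquad \text{L'vov–Nazarenko (LN) [3]}.\tag{1c}$$

Here $\epsilon$ is the energy flux.

The last two spectra describe weak waves. The LN spectrum follows from a six-wave amplitude that is linear in each small wave number [4]. KS [5] and Sonin [6] objected that the cascade would then depend on the tilt of the line. In their Comment [7], L'vov and Nazarenko asked for an explicit calculation in place of symmetry arguments. KS have recently supplied one [8]. They showed that the linear term is produced by a core cutoff imposed along a fixed axis, and that with a rotation-invariant cutoff the six-wave collision integral is local. That calculation stops at sixth order in the slope.

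The Vinen spectrum describes slopes of order one, where no expansion is available. According to Ref. [7], flux and locality lose their relevance in this regime. The waves are said to be in critical balance, with a nonlinear time comparable to their period. At the scale $\lambda$ this means a transfer rate

$$\omega_\lambda=\frac{\kappa\Lambda}{4\pi\lambda^2},\qquad \Lambda=\ln\frac{\lambda}{a_0}\gg1,\tag{2}$$

where $\kappa$ is the circulation and $a_0$ the core radius. Svistunov [9] argued from the integrability of the local induction approximation (LIA) that such rates require self-crossings of a fractalized line. The competing reconnection-free transfer has been estimated by extrapolating the weak theory [2,10].

Both issues raised in Ref. [7] thus remain open at finite amplitude:

1. Is there a well-defined flux, is it local, and can it depend on the tilt?
2. Can slopes of order one, by themselves, produce the rate (2)?

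We answer them without expanding in the slope and without statistical assumptions. Theorem 1 gives the exact flux. Theorems 2 and 3 establish its locality and its independence of the tilt. Theorems 2 and 4 show that the answer to the second question is no.

Several of our tools are borrowed. The tractrix, or bicycle, monodromy and its invariance under the LIA are known [11,12], and reflect Hasimoto's integrability [13]. Spectral invariants serve as scale-selective norms in Ref. [14]. Proving locality by bounding an exact flux follows Eyink [15]. Young integrals [16] were applied to vortex filaments in Ref. [17]. The flux law for the full Biot–Savart dynamics and the bounds on it are, to our knowledge, new.

## Exact flux law at arbitrary amplitude

**Equation of motion.** Consider a smooth periodic line without self-intersections, $\mathbf r(s+\mathcal L)=\mathbf r(s)+L\hat{\mathbf z}$ with $L>0$. Here $s$ is arc length, $\mathbf t=\mathbf r'$, and $\oint$ runs over one period. A subscript 1 denotes evaluation at $s_1=s+x$, and $R=|\mathbf r-\mathbf r_1|$. The line moves with velocity

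$$\mathbf v=\beta\,\mathbf t\times\mathbf t'+\frac{\kappa}{4\pi}\int\nabla G\times\mathbf t_1\,ds_1,\qquad G=\frac1{\sqrt{R^2+a_0^2}}.\tag{3}$$

The kernel is the rotation-invariant one of Ref. [8], and the arbitrary constant $\beta$ allows for a core energy. Our bounds use only that $G$ is smooth and radial, with $G\le1/R$, $|\partial_RG|\le1/R^2$, and $|\partial_R^jG|\le CR^{-j-1}$ for $j=2,3$.

**Coarse-grained length.** Define periodic unit vectors $\mathbf n_\pm(s)$ by

$$\pm\lambda\,\mathbf n_\pm'=\mathbf t-(\mathbf t\cdot\mathbf n_\pm)\,\mathbf n_\pm .\tag{4}$$

The curve $\mathbf r-\lambda\mathbf n_+$ is the rear track of a bicycle of length $\lambda$ whose front wheel follows the vortex.

The equation for $\mathbf n_+$ is the projection of the linear spinor equation $2\lambda\xi'=(\mathbf t\cdot\boldsymbol\sigma)\xi$, with $\mathbf n=\xi^\dagger\boldsymbol\sigma\xi/|\xi|^2$ and $\lambda(\ln|\xi|^2)'=\mathbf t\cdot\mathbf n$. Its monodromy has eigenvalues $\mu^{\pm1}$. When $|\mu|>1$ there are exactly two periodic solutions, the attracting one $\mathbf n_+$ and the repelling one $-\mathbf n_-$. They never coincide and depend smoothly on the line. We define

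$$\mathcal L_\lambda=\oint\mathbf t\cdot\mathbf n_+\,ds=2\lambda\ln|\mu|,\qquad \Pi_\lambda=-\dot{\mathcal L}_\lambda .\tag{5}$$

The condition $|\mu|>1$ always holds for a *graph*, that is, a line with $t_z=\cos\theta\ge c_0>0$. Indeed, for $n_z>0$ the forward equation (4) gives

$$\lambda n_z'\ge t_z-n_z,\qquad \mathbf t\cdot\mathbf n=\frac{t_z}{n_z}-\lambda(\ln n_z)'.\tag{6}$$

By the first relation, the cap $n_z\ge c_0$ is mapped into itself, so it contains a periodic solution. By the second, this solution is $\mathbf n_+$, and $L\le\mathcal L_\lambda=\oint dz/n_{+z}\le\mathcal L$. Reversing $s$ treats $\mathbf n_-$.

For a small transverse displacement $w=\sum_kw_ke^{ikz}$, linearizing Eq. (4) gives

$$\frac{\mathcal L_\lambda}{L}=1+\sum_kq_k|w_k|^2+O(w^4),\qquad q_k=\frac{k^2}{2(1+k^2\lambda^2)}.\tag{7}$$

So $\mathcal L_\lambda$ is the length stored in waves with $k\lambda\lesssim1$, and $\Pi_\lambda$ is the flux of length toward smaller scales. To logarithmic accuracy, the energy flux is $\Pi_\lambda$ times the line tension.

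**The flux.** Put $q=1+\mathbf n_+\cdot\mathbf n_->0$ and

$$\mathbf A=\frac{\mathbf n_++\mathbf n_-}{q},\qquad \mathbf B=\frac{\mathbf n_+\times\mathbf n_-}{q},$$

$$F(u,u')=[\mathbf A(u')-\mathbf A(u)]\cdot[\mathbf t(u)\times\mathbf t(u')].$$

Note that $|\mathbf B|<|\mathbf A|=2/|\mathbf n_++\mathbf n_-|$. The vectors $\mathbf n_\pm$ are the directions of the line averaged over a distance $\lambda$ behind and ahead of a point. Hence a large $|\mathbf A|$ signals a hairpin.

**Theorem 1.** *Whenever $|\mu|>1$, and for every $\beta$,*

$$\Pi_\lambda=\frac{\kappa}{8\pi\lambda^2}\oint ds\lim_{h\to\infty}\int_{-h}^{h}dx\left[G\,F(s,s_1)+\frac{\partial_RG}{2R}\,(\mathbf t\cdot\mathbf t_1)\int_s^{s_1}\!\!\int_s^{s_1}F\,du\,du'\right],\tag{8}$$

*where the limit is taken after the integration over $s$.*

*Proof.* With $\alpha_\pm=\mathbf t\cdot\mathbf n_\pm$, Eq. (4) gives

$$\lambda q'=(\alpha_--\alpha_+)q,\qquad \lambda(\mathbf n_++\mathbf n_-)'=\alpha_-\mathbf n_--\alpha_+\mathbf n_+,$$

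$$\lambda(\mathbf n_+\times\mathbf n_-)'=\mathbf t\times(\mathbf n_++\mathbf n_-)+(\alpha_--\alpha_+)\,\mathbf n_+\times\mathbf n_- .$$

It follows that

$$\lambda\mathbf A'=-\mathbf t\times\mathbf B,\qquad \lambda\mathbf B'=\mathbf t\times\mathbf A.\tag{9}$$

Equations (4) and (5) keep their form in any parametrization if $\mathbf t$ stands for $\partial\mathbf r/\partial s$. We may therefore vary the line at fixed $s$. Then $\lambda\,\delta\mathbf n_+'=\delta\mathbf t-\delta\alpha_+\mathbf n_+-\alpha_+\delta\mathbf n_+$, and consequently

$$\lambda\left(\frac{\mathbf n_-\cdot\delta\mathbf n_+}{q}\right)'=\mathbf A\cdot\delta\mathbf t-\delta\alpha_+ .$$

Integration over a period gives $\delta\mathcal L_\lambda=\oint\mathbf A\cdot\delta\mathbf t\,ds$. With Eq. (9), for any velocity field,

$$\Pi_\lambda=-\oint\mathbf A\cdot d\mathbf v=-\frac1\lambda\oint\mathbf B\cdot(\mathbf v\times\mathbf t)\,ds.\tag{10}$$

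For local induction, $\mathbf v\times\mathbf t=\beta\mathbf t'$. It contributes nothing, because $\oint\mathbf B\cdot\mathbf t'\,ds=-\oint\mathbf B'\cdot\mathbf t\,ds=0$.

The Biot–Savart term leads to the integrand

$$J=\mathbf B\cdot[(\nabla G\times\mathbf t_1)\times\mathbf t]=(\mathbf B\cdot\mathbf t_1)\,\partial_sG-(\mathbf t\cdot\mathbf t_1)\,\mathbf B\cdot\nabla G .$$

In the strip $|x|<h$, integrate the first term by parts at fixed $s_1$, and symmetrize in $s\leftrightarrow s_1$. This gives

$$\frac{4\pi\lambda}{\kappa}\Pi_\lambda=\oint ds\left[\frac12\int_{|x|<h}\Xi[\mathbf B]\,dx-Y_h-\int_{|x|>h}J\,dx\right],\tag{11}$$

where

$$\Xi[\mathbf B]=G\,(\mathbf B'\cdot\mathbf t_1+\mathbf B_1'\cdot\mathbf t)+(\mathbf t\cdot\mathbf t_1)\,(\mathbf B-\mathbf B_1)\cdot\nabla G,$$

$$Y_h=G\,(\mathbf B_1\cdot\mathbf t-\mathbf B\cdot\mathbf t_1)\big|_{x=h}.$$

By Eq. (9),

$$\mathbf B'\cdot\mathbf t_1+\mathbf B_1'\cdot\mathbf t=\frac{F(s,s_1)}{\lambda},\qquad (\mathbf B-\mathbf B_1)\cdot(\mathbf r-\mathbf r_1)=\frac1{2\lambda}\iint F\,du\,du' .$$

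The last two terms in Eq. (11) are $O(1/h)$, and Eq. (8) follows. ∎

Since $F(s,s_1)=O(x)$, the integrand of Eq. (8) stays bounded at $x=0$ even for $G=1/R$. The logarithm $\Lambda$ has cancelled at every amplitude.

## Role of the tilt symmetry in the locality of the flux

The quantity $\frac{\kappa}{8\pi}\iint\Xi$ is the variation of the Biot–Savart energy when the line is displaced by $\mathbf B$. By Eq. (9), this displacement is locally a rigid rotation. Tilt symmetry therefore suppresses the contribution of small scales, and we now make this quantitative.

**Fractal lines.** A line with slopes of order one in every octave is fractal [9], so its arc length is a poor measure of size. Fix $1\le D<2$. For a function $f$ on an arc $I$, define the $D$-variation

$$[f]_I=\sup\Big(\sum_j|f(s_{j+1})-f(s_j)|^D\Big)^{1/D},$$

where the supremum is over partitions of $I$. We call the line *self-avoiding* if, for all $s$ and $s_1$,

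$$[\mathbf r]_{[s,s_1]}\le K\,|\mathbf r-\mathbf r_1|.\tag{12}$$

For $D=1$ this says that an arc is at most $K$ times its chord. For $D>1$ it admits Koch-like shapes of dimension up to $D$. The line itself is smooth, but no estimate will depend on how smooth it is.

Cut one period into $N$ arcs $I_j$ with $[\mathbf r]_{I_j}\le\lambda$. For a minimal cut, $N\lambda$ is the length measured with the yardstick $\lambda$. Let $\bar A$ be the mean of $\max_{I_j}|\mathbf A|$ over these arcs.

Use a smooth dyadic partition of unity to write $G=\sum_\rho G_\rho$, where $\rho=2^j\lambda$, $j\in\mathbb Z$, and $G_\rho$ is supported in $\rho/2\le R\le2\rho$. Let $\mathbf v_\rho$ and $\Pi_{\lambda,\rho}$ be the contributions of $G_\rho$ to Eqs. (3) and (10). The series $\sum\mathbf v_\rho$ converges uniformly on a smooth line, because $(\mathbf r-\mathbf r_1)\times\mathbf t_1=O(R^2)$.

**Theorem 2.** *Assume $|\mu|>1$ and Eq. (12). With a constant $C$ depending only on $K$ and $D$,*

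$$|\Pi_{\lambda,\rho}|\le C\,\frac{\kappa}{\lambda^2}\,\bar A\,N\lambda\,\min\left\{\Big(\frac\rho\lambda\Big)^{2-D},\Big(\frac\lambda\rho\Big)^{2}\right\}.\tag{13}$$

*Consequently, uniformly in $a_0$ and $\beta$,*

$$|\Pi_\lambda|\le C\,\frac{\kappa}{\lambda^2}\,\bar A\,N\lambda .\tag{14}$$

*Proof.* We use Young's inequality [16]: for $D<2$ and $s_0\in I$,

$$\Big|\int_I(f-f(s_0))\,dg\Big|\le C\,[f]_I[g]_I.$$

Applied on subarcs, it gives

$$\Big[\int f\,dg\Big]_I\le C\big(\sup_I|f|+[f]_I\big)[g]_I.\tag{15}$$

We also use that $[\mathbf r]^D$ is continuous and superadditive on arcs. An arc with $[\mathbf r]\le\lambda$ can thus be cut into at most $2(\lambda/\rho)^D$ arcs with $[\mathbf r]\le\rho$, for any $\rho\le\lambda$.

*Step 1: variation of $\mathbf A$.* For $\mathbf m=\mathbf A+i\mathbf B$, Eq. (9) reads $\lambda\,d\mathbf m=i\,d\mathbf r\times\mathbf m$. Equation (15) gives $[\mathbf m]\le C\lambda^{-1}[\mathbf r](|\mathbf m(s_0)|+2[\mathbf m])$. When $[\mathbf r]/\lambda$ is small, the last term can be absorbed into the left side. Chaining a bounded number of such arcs, we obtain

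$$[\mathbf A]_I\le C\,\frac{[\mathbf r]_I}{\lambda}\,|\mathbf A(s_0)|\qquad\text{if }[\mathbf r]_I\le6K\lambda,\ s_0\in I.\tag{16}$$

*Step 2: a bound on kernel integrals.* Let $I^*$ be the smallest arc containing all points of the line within $3\rho$ of $\mathbf r(s_0)$. By Eq. (12), $[\mathbf r]_{I^*}\le6K\rho$. Suppose $|\nabla^j\Phi|\le\Phi_0\rho^{-j}$ for $j\le2$, and put $U(\mathbf y)=\int_{I^*}\Phi(\mathbf y-\mathbf r_1)\,dg_1$. Applying Eq. (15) twice gives, for any arc $I$ with $[\mathbf r]_I\le\rho$,

$$|U|+\rho|\nabla U|\le C\Phi_0[g]_{I^*},\qquad \Big|\int_IU(\mathbf r)\,df\Big|\le C\Phi_0[f]_I[g]_{I^*}.\tag{17}$$

We may take $\Phi=G_\rho$ with $\Phi_0=C/\rho$, or $\Phi=\nabla G_\rho$ with $\Phi_0=C/\rho^2$.

*Step 3: $\rho\ge\lambda$.* Take $s_0\in I_j$. Within a distance $\lambda$ of $\mathbf r(s_0)$, only $I^*$ contributes to $\mathbf v_\rho$. Equation (17) gives $|\nabla\mathbf v_\rho|\le C\kappa/\rho^2$ there, so $[\mathbf v_\rho]_{I_j}\le C\kappa\lambda/\rho^2$. By Eqs. (15) and (16),

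$$\Big|\int_{I_j}\mathbf A\cdot d\mathbf v_\rho\Big|\le C\,\frac{\kappa\lambda}{\rho^2}\max_{I_j}|\mathbf A|.$$

Summing over $j$ in Eq. (10) gives Eq. (13).

*Step 4: $\rho<\lambda$.* The kernel $G_\rho$ has compact support, so Eq. (11) reduces to

$$\Pi_{\lambda,\rho}=\frac{\kappa}{8\pi\lambda}\oint\!\int\Xi_\rho[\mathbf B]\,ds_1\,ds .$$

Cut $I_j$ into arcs $I$ with $[\mathbf r]_I\le\rho$, and fix $s_0\in I$. For $s\in I$, only $s_1\in I^*$ contributes.

The integrand $\Xi_\rho$ is linear in $\mathbf B$. It vanishes pointwise for any rigid motion $\mathbf B=\mathbf c+\mathbf r\times\boldsymbol\Omega$. On $I\times I^*$ we may therefore replace $\mathbf B$ by

$$\tilde{\mathbf B}=\mathbf B-\mathbf B(s_0)-\lambda^{-1}(\mathbf r-\mathbf r(s_0))\times\mathbf A(s_0).$$

We have $\lambda\,d\tilde{\mathbf B}=d\mathbf r\times(\mathbf A-\mathbf A(s_0))$ and $\tilde{\mathbf B}(s_0)=0$. Equations (15) and (16) then give

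$$\sup_{I^*}|\tilde{\mathbf B}|\le[\tilde{\mathbf B}]_{I^*}\le b\equiv C(\rho/\lambda)^2|\mathbf A(s_0)| .$$

Each of the four terms of $\iint\Xi_\rho[\tilde{\mathbf B}]$ has the form (17).

- In the two terms with $\Phi=G_\rho$, the functions $f,g$ are $\tilde{\mathbf B}$ and $\mathbf r$. Hence $[f][g]\le Cb\rho$.
- In the two terms with $\Phi=\nabla G_\rho$, they are $\int\tilde{\mathbf B}\otimes d\mathbf r$ and $\mathbf r$. Hence $[f][g]\le Cb\rho^2$.

Each arc $I$ thus contributes at most $Cb$. There are at most $2(\lambda/\rho)^D$ such arcs in $I_j$, which gives Eq. (13). Summing the two geometric series gives Eq. (14). ∎

The estimate is linear in the kernel, and $G-1/R=O(a_0^2/R^3)$ for $R>a_0$, with corresponding bounds on derivatives. The core therefore changes the flux by at most $(a_0/\lambda)^{2-D}$ times the bound (14).

Rotational invariance is essential in Step 4. Subtracting only the translation would give $(\rho/\lambda)^{1-D}$ in Eq. (13). For $D=1$ the sum over $a_0<\rho<\lambda$ would then produce the factor $\Lambda$ of critical balance.

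**The factor $\bar A$.** This factor is controlled by the shape near the scale $\lambda$. Cut the line into arcs with $\eta\lambda/2\le[\mathbf r]\le\eta\lambda$ and chords $\mathbf d_j$. Suppose that, for some $0<c<1$, there are unit vectors $\mathbf e_j$, periodic in $j$, with

$$\mathbf e_j\cdot\mathbf d_j\ge c|\mathbf d_j|,\qquad|\mathbf e_{j+1}-\mathbf e_j|\le c|\mathbf d_j|/4\lambda .$$

If $\eta$ is small enough, depending on $K,D,c$, then $|\mu|>1$ and $|\mathbf A|\le4/c$.

To see this, note that by Young's inequality a forward solution changes over an arc by $[\mathbf d_j-(\mathbf d_j\cdot\mathbf n)\mathbf n]/\lambda+O(\eta^2)$. As long as $y_j=\mathbf e_j\cdot\mathbf n(s_j)\ge0$,

$$y_{j+1}\ge y_j+\frac{|\mathbf d_j|}{\lambda}\Big(\frac{3c}4-y_j\Big)-C\eta^2,\qquad \frac{|\mathbf d_j|}\lambda\ge\frac\eta{2K}.$$

The monodromy thus maps the cap $y\ge c/2$ strictly inside itself, and so has an attracting fixed point there. The same holds backward for $\mathbf n_-$, whence $|\mathbf n_++\mathbf n_-|\ge c-C\eta$. Such a line may be fractal below $\eta\lambda$ and may turn through any angle above $\lambda$.

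**Long waves of arbitrary tilt.** Theorem 2 limits the direct action of distant parts of the line. The next result shows that a large tilt has no local effect either. It is a finite-amplitude proof, for the instantaneous flux, of the curvature principle proposed in Ref. [5].

**Theorem 3.** *Let the line be a graph with $t_z\ge c_0$. Bend it by setting $\tilde{\mathbf t}=O(s)\mathbf t$, where $O(s)$ is a smooth periodic family of rotations, through arbitrary angles, with $|O'|\le\gamma\le c_0/2\lambda$. If the bent line obeys Eq. (12) with $D=1$, then*

$$|\tilde\Pi_\lambda-\Pi_\lambda|\le C(K,c_0)\,\frac{\kappa\mathcal L}{\lambda^2}\;\gamma\lambda\,\ln\frac1{\gamma\lambda}.\tag{18}$$

*Proof.* The vector $\boldsymbol\nu=O^{-1}\tilde{\mathbf n}_+$ obeys Eq. (4) with an added term, orthogonal to $\boldsymbol\nu$ and of size at most $\gamma\lambda$. As in Eq. (6), there is a periodic solution with

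$$\nu_z\ge c_0/2,\qquad \mathbf t\cdot\boldsymbol\nu\ge c_0/2-\lambda(\ln\nu_z)',$$

and it is the attracting one. The distance $d=|\boldsymbol\nu-\mathbf n_+|$ satisfies

$$\lambda d'\le-\tfrac12\,\mathbf t\cdot(\boldsymbol\nu+\mathbf n_+)\,d+\gamma\lambda .$$

The logarithms $\ln\nu_z$ and $\ln n_{+z}$ are bounded, so Gronwall's inequality gives $d\le C\gamma\lambda$. The same holds for $\mathbf n_-$. Therefore $|O^{-1}\tilde{\mathbf B}-\mathbf B|\le C\gamma\lambda$.

Now use Eq. (11) with $h=\lambda$. At each $s$, rotate the bent line rigidly by $O(s)^{-1}$, which changes none of the integrands. At separation $x$, the two lines then differ by at most $\gamma|x|$ in $\mathbf t$, by $C\gamma(\lambda+|x|)$ in $\mathbf B$, and by $\gamma x^2$ in the chord. Both chords are at least $|x|/C$.

For $|x|<\lambda$, write $\mathbf A_1-\mathbf A=-\lambda^{-1}\int\mathbf t\times\mathbf B\,du$. Then $F=O(x/\lambda)$, and $F$ changes by $O(\gamma x)$. Hence $\Xi$ changes by $O(\gamma/\lambda)$, and $Y_h$ changes by $O(\gamma)$. For $|x|>\lambda$, $J$ changes by $O(\min\{\gamma|x|,1\}/x^2)$. Integration over $x$ and $s$ gives Eq. (18). ∎

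The axial cutoff behind the LN amplitude adds $\frac{\kappa}{4\pi}\oint\ln t_z\,ds$ to the energy $\frac\kappa{8\pi}\iint G\,\mathbf t\cdot\mathbf t_1$, apart from a multiple of the length [8]. By Eqs. (9) and (10), this adds

$$\frac{\kappa}{4\pi\lambda^2}\oint\frac{\hat{\mathbf z}\cdot(\mathbf t\times\mathbf A)}{t_z}\,ds$$

to the flux. This is the spurious term of Ref. [8] to all orders in the slope. Unlike Eq. (8), it refers to a fixed axis.

## Strong Kelvin wave turbulence and the Vinen spectrum

The Hamiltonian theories [2,3,8] all describe graphs. For graphs the bound needs no further hypothesis, and its constant is explicit.

**Theorem 4.** *For every graph, however steep, and for all $\lambda$, $a_0$ and $\beta$,*

$$|\Pi_\lambda|\le\frac92\,\frac{\kappa}{4\pi\lambda^2}\oint\frac{ds}{\cos^3\theta}.\tag{19}$$

*Proof.* Let $\|\cdot\|$ be the $L^3$ norm over a period, and put $S=\|1/t_z\|\ge\|1\|$. Equation (6) gives

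$$n_{\pm z}(s)\ge\int_0^\infty e^{-u}\,t_z(s\mp\lambda u)\,du .$$

By Jensen's inequality, $\|1/n_{\pm z}\|\le S$. Since

$$|\mathbf B|\le\frac{2}{n_{+z}+n_{-z}}\le\frac12\Big(\frac1{n_{+z}}+\frac1{n_{-z}}\Big),$$

we have $\|\mathbf B\|\le S$. Likewise, $R\ge|\int_s^{s_1}t_z\,du|$ implies $\|x/R\|\le S$ at each fixed $x$. Equation (9) gives $\|\mathbf A(\cdot+y)-\mathbf A\|\le|y|S/\lambda$.

We apply Hölder's inequality to each term of Eq. (11).

- Since $|J|\le|\mathbf B|/R^2$, the far part is at most $2S^3/h$.
- The boundary term is at most $2S^3/h$.
- The first term of $\Xi$ is at most $|\mathbf A_1-\mathbf A|/\lambda R$. Its integral over $s$ is at most $S^3/\lambda^2$.
- In the second term of $\Xi$, subtract the rigid rotation at the midpoint $s_0$, as in Step 4. The term is then at most $(\lambda R^2)^{-1}\big|\int_s^{s_1}|\mathbf A(u)-\mathbf A(s_0)|\,du\big|$. Its integral over $s$ is at most $S^3/4\lambda^2$.

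The right side of Eq. (11) is thus bounded by $S^3(4/h+5h/4\lambda^2)$. Choosing $h=2\lambda$ gives Eq. (19). ∎

**Critical balance.** Suppose that length is transferred at a fraction $c$ of the rate (2), so that $|\Pi_\lambda|=c\,\omega_\lambda\mathcal L$. On a graph, Eq. (19) requires

$$\langle\cos^{-3}\theta\rangle\ge\tfrac29\,c\,\Lambda,\tag{20}$$

where the average is over arc length. Slopes of order one are not enough. As $\Lambda\to\infty$, parts of the line must become perpendicular to the axis.

For a fractal line with given $D<2$, Eq. (14) shows that the rate $|\Pi_\lambda|=c\,\omega_\lambda N\lambda$ requires $C(K,D)\bar A\ge c\Lambda/4\pi$. Either $K$ is large, so that the line nearly crosses itself, or $\bar A$ is large, so that it has hairpins of size $\lambda$.

Refs. [7,9] attribute the Vinen regime to reconnections. Our bounds show that, at large $\Lambda$, such near-singular geometry is *necessary* for transfer at the rate (2). They also show that large slopes alone destroy neither the flux nor its locality.

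As an application, consider a tangle that loses length at the relative rate $c\kappa\Lambda/4\pi\ell^2$. A graph with $\langle\cos^{-3}\theta\rangle\le M$ can pass this flux by self-induction only through scales

$$\lambda\le\ell\,\Big(\frac{9M}{2c\Lambda}\Big)^{1/2}.$$

For $\Lambda\gg M/c$ there is a range of scales below $\ell$ in which some other mechanism must act.

**Sharpness.** The instantaneous flux does attain the order $\kappa/\lambda^2$. Take a small displacement containing the modes $k=1,3,-1$. Put $X=w_1^{*2}w_3w_{-1}$ and $\Delta f=f_3+f_{-1}-2f_1$.

In units of $\kappa/4\pi$ and for $a_0\to0$, Eqs. (12) and (13) of Ref. [8] give $\omega_k=k^2(\Lambda_0-\frac12-\ln|k|)$, where $\Lambda_0=\ln(2/a_0)-\gamma_{\rm E}$ and $\gamma_{\rm E}$ is Euler's constant. They also give a quartic term $TX+{\rm c.c.}$ in the Hamiltonian, with

$$T=\int_{|x|>a_0/2}\!\left[\frac{3(2-6\cos x+6\cos2x-2\cos3x)}{4|x|^5}-\frac{\cos x-4\cos2x+3\cos3x}{2|x|^3}\right]dx .$$

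The finite part of $\int\cos(kx)\,|x|^{-2n-1}dx$ is

$$\frac{2(-1)^nk^{2n}}{(2n)!}\Big(\Lambda_0-\ln k+\sum_{j=1}^{2n}\frac1j\Big),$$

and the power divergences cancel. Hence $T=\frac32\Lambda_0-\frac38+2\ln2-\frac{27}8\ln3$.

Let $QX+{\rm c.c.}$ be the corresponding term of $\mathcal L_\lambda/L$. At fourth order,

$$\dot{\mathcal L}_\lambda/L=iX(T\Delta q-Q\Delta\omega)+{\rm c.c.}$$

This must vanish when the Hamiltonian is the length, for which $T=3/4$ and $\Delta\omega=4$. So $Q=\frac3{16}\Delta q$, and Eq. (7) gives

$$\frac{\Pi_\lambda}{L}=\frac{\kappa}{4\pi}\,\frac{3+16\ln2-\frac{27}2\ln3}{(1+\lambda^2)(1+9\lambda^2)}\,{\rm Im}X+O(w^6).\tag{21}$$

The logarithm $\Lambda_0$ cancels, as Theorem 1 requires. The numerator, about $-0.74$, is nonzero. Rescaling this line shows that, for fixed geometric constants, the factor $\kappa/\lambda^2$ in Eqs. (14) and (19) cannot be improved.

**What is not shown.** Our results bound the instantaneous flux. They do not determine the spectrum of strong turbulence or the constant in Eq. (1b). Kinetic theory [2] suggests that the mean flux is smaller by a further factor of $\Lambda$, and we have not proved this.

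The geometric hypotheses are imposed at the instant considered, and we do not claim that the dynamics preserves them. Finally, the constant $9/2$ is not optimal. At $\Lambda\approx15$, typical of helium, Eq. (20) leaves only a modest margin, so the separation from critical balance is established as a statement about large $\Lambda$.
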